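# A short proof of the decomposition of 3-manifolds into bricks

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper gives a simpler proof of the structural theorem behind the census of closed orientable 3-manifolds of complexity at most 9, due to Martelli and Petronio [MP1]. The theorem extends Matveev's complexity to manifolds bounded by marked tori. It says that every prime manifold can be assembled, with no waste of complexity, from indecomposable ones called bricks. We prove it together with all the properties of complexity that come with it (Theorem 1.1). The same tools give a short proof of the restrictions on bricks that made the census feasible (Theorem 1.2).

The census itself is the output of a computer search, which we do not reproduce. Its count of 1156 manifolds in complexity 9 was later corrected to 1154 [Mar].

### 1.1 Pairs, assemblings and bricks

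The definitions are those of [MP1]. Everything is PL, and 3-manifolds are compact, connected and orientable. A *triod* is a θ-shaped graph. A *pair* is a 3-manifold $M$ bounded by $n\ge0$ tori $T_i$, each containing a triod $\theta_i$ whose complement is a disc. We write $X=\bigcup\theta_i$ and denote the pair by $M$ alone. Connected sums are taken in the interior. The *prime* pairs are $S^2\times S^1$ and the irreducible ones, including $S^3$.

**Complexity.** A compact polyhedron is *simple* if all its links embed in the complete graph $K_4$. Its *vertices* are the points with link $K_4$. A *skeleton* of $M$ is a polyhedron $P$ with $P\cap\partial M=X$, such that $P\cup\partial M$ is simple and has an open ball as complement. The *complexity* $c(M)$ is the least number of vertices of a skeleton. A skeleton is *minimal* if it has $c(M)$ vertices and collapses to no smaller skeleton.

**Five small pairs.**

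- $B_0$ is $T\times I$ with the same triod $\theta$ at both ends. It has the skeleton $\theta\times I$.
- $B_1$ is a solid torus whose triod contains a meridian. The triod and a meridian disc form a skeleton.
- $B_2$ is the solid torus whose skeleton is the *Möbius strip with one tongue*, namely a Möbius strip with a half-disc attached along a transverse arc.
- $B_3$ is $T\times I$ with two triods that differ by a flip (a Whitehead move).
- $B_4$ is the product of a pair of pants and $S^1$. Each triod contains the fibre $\lambda$, the boundary $\mu_i$ of the pants, and one of the slopes $\mu_i\pm\lambda$. With $(\mu_i,\lambda)$ positively oriented, the three signs are not all equal.

The first three have complexity zero.

**Assemblings.** An *assembling* $M\oplus M'$ glues a torus of $M$ to a torus of $M'$, matching the triods. It is *trivial* if, up to order, one of the following holds:

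- $M'=B_0$;
- $M=Z\#H$ with $Z\ne S^3$, and $H$ and $M'$ are solid tori that the gluing assembles into $S^3$.

A *self-assembling* $\odot M$ glues two tori of $M$ so that their triods cross transversely at two points.

An assembling is *sharp* if it is non-trivial and $c(M\oplus M')=c(M)+c(M')$. A self-assembling is *sharp* if $c(\odot M)=c(M)+6$. A *brick* is a prime pair that results from no sharp assembling or self-assembling.

### 1.2 Statements

**Theorem 1.1** ([MP1]). *Complexity has the following properties.*

1. *On closed manifolds it is Matveev's complexity.*
2. *$c(M\#M')=c(M)+c(M')$.*
3. *$c(M\oplus M')\le c(M)+c(M')$. A sharp assembling is prime if and only if $M$ and $M'$ are.*
4. *$c(\odot M)\le c(M)+6$. A sharp self-assembling is prime if and only if $M$ is.*
5. *There are finitely many prime pairs of each complexity. Those of complexity zero with non-empty boundary are $B_0,B_1,B_2$.*
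6. *Every prime pair is obtained from bricks by sharp assemblings and sharp self-assemblings.*

Let $P$ be a minimal skeleton of a brick of positive complexity. We will see that its faces are discs. A *filling* of $P$ is obtained by gluing a Möbius strip with one tongue to each triod. Its singular set is a 4-valent graph $\Gamma$ that depends on $P$ only. A loop in a filling has *length one* if it crosses $\Gamma$ exactly once, transversely. A *chain* is a row of one or more vertices in which consecutive vertices are joined by double edges.

**Theorem 1.2** ([MP1]). *Let $P$ be a minimal skeleton of a brick $M$ with $c(M)>0$.*

1. *If $M\ne B_3,B_4$, no face of $P$ meets $\partial M$ along more than one edge.*
2. *If $M\ne B_3,B_4$, the loops of length one in a filling are, up to isotopy, the disjoint cores of the added Möbius strips.*
3. *The graph $\Gamma$ is connected, and no two edges disconnect it.*
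4. *Assume that every torus in $M$ separates, or that $c(M)\le9$. If four edges disconnect $\Gamma$, then one component is a chain or a triangle with one doubled edge.*

### 1.3 Earlier work and plan of the proof

The proof of Theorem 1.1 in [MP1] extends that of Matveev [Mat1] for closed manifolds. It analyses non-collapsible skeleta, cuts an arbitrary such skeleton along a normal surface, makes the resulting inequality strict by a further argument, and iterates over essential spheres. The non-orientable version [MP2] also works with non-collapsible skeleta and normal spheres. In [MP3] irreducibility of the pieces is built into the definition of sharpness, and the properties of $c$ are quoted. We keep the original definitions.

Our simplification is to let the complement of the polyhedron be any union of punctured 3-spheres. Such polyhedra, which we call foams, can be compressed and cut without leaving the manifold. Compression splits a foam into standard pieces, and one normal quadrilateral shows that a minimal standard piece is irreducible. This single estimate yields both additivity and the statements on primality. Point 6 then follows from an additive quantity.

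In [MP1], Theorem 1.2 rests on two long case analyses: a classification of surfaces dual to four triangles, and a theorem on non-separating tori. We replace the first by an inequality (Lemma 3.3) and a short local argument, and the second by a count of six vertices. We do not reprove those two auxiliary results, nor the general short-loop test of [MP1].

Several ingredients are borrowed.

- Puncturing a face, adding an external disc, and cutting a spine along a normal surface are Matveev's techniques [Mat1, Mat2]. The last is dual to the crushing of Casson and of Jaco and Rubinstein [JR, Bu2].
- Deducing primality of the pieces from additivity follows [MP2].
- Traces, their types A and B, and the two graphs on a surface separating two balls come from [MP1], as does the face count in Lemma 2.3.
- Lemma 3.2 is the case of the short-loop test that we need. Related statements for triangulations are in [Bu1].

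We use the duality between standard spines and triangulations [Mat2, Chapter 1] and three classical facts.

**(N)** Every triangulation of a reducible 3-manifold, possibly with ideal vertices, contains a normal sphere that bounds no ball (Kneser; see [JR, Section 2], applied to the truncated tetrahedra).

**(U)** The prime summands of a pair other than $S^3$ are unique up to order (Kneser and Milnor; see [He, Chapter 3]). The proof takes place in the interior, so it respects the triods.

**(I)** An irreducible manifold with a compressible boundary torus is a solid torus. Gluing along incompressible boundary tori preserves irreducibility [He].

## 2 The complexity function

### 2.1 Foams

A *punctured sphere* is $S^3$ minus the interiors of finitely many disjoint balls. A disjoint union of punctured spheres remains one if we cut along a disc, join two distinct components along a disc, or attach a handle of index 2 or 3.

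The *regions* of a polyhedron $Q\subset M$ are the components of the complement of an open regular neighbourhood of $Q$. A *foam* of $M$ is a simple polyhedron $Q\supset\partial M$ such that:

- the closure of $Q\setminus\partial M$ meets $\partial M$ within $X$;
- every region is a punctured sphere.

Let $v(Q)$ be the number of vertices of $Q$ in the interior of $M$.

A foam is *tight* if each link is a circle, a triod or $K_4$. Its singular set $S(Q)$ then consists of the points whose link is not a circle. Its *faces* are the components of $Q\setminus(S(Q)\cup\partial M)$, and a face *meets* whatever its closure meets. The graph $S(Q)\cap T_i$ has no free ends, and it is non-empty because regions are bounded by spheres. So it is either $\theta_i$ or a circle in $\theta_i$.

**Lemma 2.1.**

1. *$c(M)$ is the minimum of $v(Q)$ over all foams, and a tight foam attains it.*
2. *Let $f$ be a disc face of a tight foam $Q$, with different regions on its two sides. Then $f$ does not meet $\partial M$. If $f$ meets $k$ vertices, then $c(M)\le v(Q)-k$.*

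*Proof.* If $P$ is a skeleton, then $P\cup\partial M$ is a foam.

Given any foam, triangulate it and collapse triangles from free edges as long as possible. This does not touch $\partial M$ or change the regions. Then delete the edges and points that lie in no triangle, which attaches handles of index 2 and 3 to the regions. The links are now subgraphs of $K_4$ with all valences at least 2. So we have a tight foam with no more vertices than before.

Given a tight foam, make each region a ball by adding unknotted arcs with ends on faces. If the foam is empty, add a point. While there are several regions, join two of them by removing a small disc from a face. Finally remove the discs $T_i\setminus\theta_i$. The result is a skeleton with $v(Q)$ vertices, which proves (1).

Since $T_i\setminus S(Q)$ is connected, a face that meets $T_i$ has the same region on both sides. Deleting $f$ joins two regions along a disc and destroys the $k$ vertices. This proves (2). ∎

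We call a foam *minimal* if $v(Q)=c(M)$.

**Subadditivity.** Let $Q,Q'$ be minimal tight foams of $M,M'$. Their disjoint union is a foam of $M\#M'$.

For an assembling along $(T,\theta)$, glue $Q$ to $Q'$ and delete the disc $T\setminus\theta$. This joins two regions along a disc. Near $T$ the result is contained in $\theta\times(-1,1)$, so it has no new vertex.

For a self-assembling, keep the glued torus in the foam. The regions do not change. The only possible new vertices are the four vertices of the triods and their two crossings. Hence
$$c(M\#M'),\ c(M\oplus M')\le c(M)+c(M'),\qquad c(\odot M)\le c(M)+6 .$$
Also $c(S^2\times S^1)=0$, since a non-separating sphere is a foam.

### 2.2 Standard foams

A tight foam $Q$ is *standard* if its regions are balls, its faces are discs, and $S(Q)$ is a connected graph that contains $X$ and has a vertex, possibly on $\partial M$.

Such a foam is dual to a triangulation $\tau$ of the space obtained from $M$ by coning off each $T_i$. There is a tetrahedron for each vertex of $Q$, and two tetrahedra at each cone point. In particular $Q$ determines the pair $M$.

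**Lemma 2.2.** *Let $Q$ be a tight foam of $M$. Then $M$ is a connected sum of copies of $S^2\times S^1$ and of pairs $M_j$ with foams $Q_j$, where $\sum v(Q_j)=v(Q)$. For each $j$, either $Q_j$ is standard, or $v(Q_j)=0$ and $M_j$ is one of $S^3$, $\mathbb{RP}^3$, $L_{3,1}$, $B_1$.*

*If some $S(Q)\cap T_i$ is a circle, then $B_1$ occurs. If $Q$ is minimal, so is each $Q_j$.*

*Proof.* Let $\gamma$ be a curve in a face, parallel to one of its boundary components. Pushed to one side, $\gamma$ lies on a boundary sphere of a region, so it bounds a disc there. Compress the face along this disc. One region is cut along a disc and one receives a 2-handle, so we still have a tight foam, with the same singular set.

Do this once for each boundary component of each original face. All faces are now discs or closed surfaces. Let the $Q_j$ be the components of the new foam. Let $M_j$ be a regular neighbourhood of $Q_j$ with its boundary spheres capped off. Since the regions are punctured spheres, $M$ is a connected sum as stated.

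Each $S(Q_j)$ is empty or connected, and there are four cases.

- If it is empty, $Q_j$ is a closed surface whose neighbourhood is bounded by spheres. So $M_j$ is $S^3$ or $\mathbb{RP}^3$.
- If it is an interior circle, the three sheets along it are permuted by a rotation, since $M$ is orientable. So $M_j$ is $S^3$ or $L_{3,1}$.
- If it is a circle in $T_i$, then $Q_j$ is $T_i$ with one disc attached, and $M_j=B_1$.
- Otherwise $Q_j$ is standard.

The last assertion follows from $c(M)\le\sum c(M_j)\le\sum v(Q_j)=v(Q)$. ∎

For a standard foam, let $\Gamma$ be obtained from $S(Q)$ by contracting each $\theta_i$ to a point and then ignoring this bivalent point. It is a connected 4-valent graph with $v(Q)$ vertices, or a circle if $v(Q)=0$. It is the singular set of any filling.

**Lemma 2.3.** *Let $Q$ be a minimal standard foam of a pair $M$ with $n$ boundary tori, and let $v=v(Q)$.*

1. *$Q$ has one region, $\chi(Q)=1$, and $Q$ has $v+n+1$ faces.*
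2. *If $v>0$, every face meets an interior vertex, and $n<5v$. If $v=0$, then $M$ is $B_0$ or $B_2$, and $Q$ comes from the skeleton described in Subsection 1.1.*
3. *If $v>0$, then $c(M\oplus B_1)<v$ for every assembling, and $B_1$ is not a connected summand of $M$.*

*Proof.* (1) Every face meets a vertex, so by Lemma 2.1(2) no face separates two regions. Thus $Q$ is a spine of $M$ minus a ball, and $\chi(Q)=1$. There are $v+2n$ vertices, twice as many edges, and $n$ discs in $\partial M$. This gives the number of faces.

(2) When the boundary of a face reaches a vertex of $\theta_i$, it runs along one edge of $\theta_i$ and leaves from the other vertex. So it follows the edges of $\Gamma$. If $v>0$ it must meet an interior vertex, whence $v+n+1\le6v$.

If $v=0$ then $n\ge1$, and the $n+1$ faces correspond to the cycles of the permutation of the three sheets along the circle $\Gamma$. So either $n=1$ and this is a transposition, or $n=2$ and it is the identity. Every automorphism of a triod extends to its torus, so each case determines $Q$. The two cases are realized by $B_2$ and $B_0$.

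(3) Glue $Q$ to the skeleton of $B_1$ and delete the disc in the gluing torus. The edge of the triod that is not on the meridian is now a free edge of a face of $Q$. Collapsing that face destroys a vertex, by (2). So $c(M\oplus B_1)<v$.

Two copies of $B_1$ can be assembled into $S^3$. So if $M=Z\#B_1$, then $Z$ is an assembling $M\oplus B_1$. This gives $v=c(M)\le c(Z)<v$, which is absurd. ∎

**Proposition 2.4.** *A pair with a minimal standard foam is irreducible.*

*Proof.* Let $Q$ be the foam. By Lemma 2.3(2) we may assume $v(Q)>0$. Suppose $M$ is reducible, and let $S$ be the normal sphere in $\tau$ given by (N). It is not a vertex link, so it contains a quadrilateral.

The sphere $S$ cuts each tetrahedron into chambers. Call *caps* of a chamber the normal discs and the corners of the tetrahedron that it touches. A chamber has two, three or four caps. Four caps occur only in the central chamber of a tetrahedron without quadrilaterals.

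In each chamber, separate the caps from one another by, respectively, a disc, three half-discs with a common edge, or the cone over $K_4$. On each triangle of $\tau$ these pieces restrict to arcs and tripods, so they fit together into a polyhedron $Q_S$. It has one vertex in each tetrahedron without quadrilaterals, and no other vertex. Its complement is an open regular neighbourhood of the union of $S$ and the vertices of $\tau$.

No tetrahedron has two corners at cone points. So the part of $Q_S$ facing the $i$-th cone point is an embedded torus parallel to $T_i$, whose singular points lie in a copy of $\theta_i$. Identify this torus with $T_i$ and discard the open cone. Then $Q_S$ is a tight foam of $M$, whose regions are a ball and $S\times I$.

By Lemmas 2.2 and 2.3(3), no $S(Q_S)\cap T_i$ is a circle. So each is the whole of $\theta_i$. This means that the tetrahedra at the cone points contain no quadrilateral and that their vertices of $Q_S$ lie on $\partial M$. The quadrilateral of $S$ therefore lies in a tetrahedron dual to an interior vertex of $Q$. Hence $v(Q_S)<v(Q)$, a contradiction. ∎

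### 2.3 Proof of Theorem 1.1

Point 1 is Matveev's definition, and the inequalities in points 3 and 4 were proved in Subsection 2.1.

**Additivity under connected sum.** Apply Lemma 2.2 to a minimal tight foam. Each $M_j$ is prime by Proposition 2.4, and $c(M)=\sum c(M_j)$. So $c(M)$ is the sum of the complexities of the prime summands of $M$, and point 2 follows from (U).

If $M$ is irreducible, it is one of the $M_j$. This shows:

$(*)$ *Every irreducible pair other than $S^3,\mathbb{RP}^3,L_{3,1},B_1$ has a minimal standard foam.*

**Finiteness.** By $(*)$ and Lemma 2.3(2), a prime pair of complexity $c>0$ is determined by a gluing of $c+2n<11c$ tetrahedra. The same two statements list the prime pairs of complexity zero. This proves point 5.

**Sharp assemblings.** Let $N=M\oplus M'$ be sharp.

Suppose $N$ is prime. Write $M=Z\#H$ and $M'=Z'\#H'$, where $H,H'$ are the prime summands containing the glued tori. Then $N=Z\#Z'\#(H\oplus H')$. If $H\oplus H'\ne S^3$, then $Z=Z'=S^3$ and we are done.

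Otherwise additivity and sharpness give $c(H)=c(H')=0$, so $H$ and $H'$ are solid tori by point 5. One of $Z,Z'$ is $S^3$ because $N$ is prime. So is the other, because the assembling is non-trivial.

Conversely, suppose $M$ and $M'$ are prime. If $c(N)=0$, both are solid tori, and their union is prime. If $c(N)>0$, neither is $B_1$, by Lemma 2.3(3). So both have minimal standard foams.

Gluing these gives a minimal tight foam $R$ of $N$ whose only region is a ball, so $\chi(R)=1$. Its singular set is connected, since the two graphs $\Gamma$ have even valences and hence no separating edge. The construction of Lemma 2.2 thus produces exactly one piece $R_1$ with singular points. It is minimal and standard, so $\chi(R_1)=1$.

Now $R_1$ arises from $R$ by replacing each face with one disc per boundary circle. This raises $\chi$ unless the face was already a disc. So $R$ is standard, and $N$ is irreducible by Proposition 2.4. This proves point 3.

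**Sharp self-assemblings.** A prime pair with two boundary tori is irreducible and is not a solid torus. So its self-assemblings are irreducible, by (I).

Conversely, let $\odot M$ be sharp and prime. Its complexity is positive, so it is not $S^2\times S^1$ and contains no non-separating sphere. The two glued tori therefore lie in the same prime summand $H$ of $M=Z\#H$. Then $\odot M=Z\#\odot H$ with $\odot H\ne S^3$, so $Z=S^3$. This proves point 4.

**Decomposition into bricks.** For a prime pair with $n$ boundary tori, put
$$\nu(M)=6c(M)-n+2 .$$
By Lemma 2.3(2) and point 5, $\nu(M)\ge0$, with equality only for $B_0$. For sharp operations,
$$\nu(M\oplus M')=\nu(M)+\nu(M'),\qquad \nu(\odot M)=\nu(M)+38 .$$
A sharp assembling does not involve $B_0$. So by points 3 and 4, a prime pair that is not a brick is obtained by a sharp operation from prime pairs with smaller $\nu$. Induction on $\nu$ proves point 6. ∎

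**Remark 2.5.** *If $M$ is irreducible and $c(M)>0$, then $P\cup\partial M$ is a standard foam for every minimal skeleton $P$.* This was not needed above, but it lets us prove Theorem 1.2 for all minimal skeleta.

Indeed, $P\cup\partial M$ has no free edge, so it is the union of a graph and a minimal tight foam $Q$ with one region. Every sphere separates $M$, so $Q$ contains no sphere.

In Lemma 2.2 one $M_j$ is $M$ and the others are $S^3$. So the faces of $Q$ are planar, and all components of $S(Q)$ but one are circles to which three face boundaries are attached. The incidence graph of faces and components of $S(Q)$ is a forest. This is because each curve $\gamma$ in that proof bounds discs on both sides, and so lies on a sphere that meets $Q$ only in $\gamma$.

An outermost singular circle in this forest would bound two disc faces, forming a sphere. So there is no such circle, and $Q$ is standard. Since $\chi(Q)=1=\chi(P\cup\partial M)$, the graph consists of trees attached at single points. It is empty because $P$ does not collapse.

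## 3 Minimal skeleta of bricks

In this section $M$ is a brick with $c(M)>0$, and $P$ is a minimal skeleton. The foam $Q=P\cup\partial M$ is standard and has one region, which we call *the ball*.

We identify the vertices, edges and faces of $P$ with the dual *tetrahedra*, *triangles* and *$\tau$-edges*, ignoring the cells of $\tau$ at the cone points. Let $L$ be the graph whose vertices are the ends of the $\tau$-edges and whose edges are the corners of the triangles. It lies on the boundary sphere of the ball.

### 3.1 Traces and short cycles

Let $F$ be a closed orientable surface in the interior of $M$, transverse to $P$. If $Y=F\cap P$ is a trivalent graph and $F\setminus Y$ consists of discs, we call $Y$ the *trace* of $F$. Each vertex of $Y$ lies on an edge of $P$ and so determines a triangle. A disc of $F\setminus Y$ with $l$ corners gives a closed path of length $l$ in $L$.

**Lemma 3.1.** *If a triod is the trace of a separating torus, then one of the two parts of $M$ is $B_0$, and $P$ meets it in $\theta\times I$.*

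*Proof.* The disc of the torus cuts the ball in two. So $M=M_1\oplus M_2$, and the two parts of $P$ give standard foams of $M_1$ and $M_2$. By subadditivity both foams are minimal and $c(M)=c(M_1)+c(M_2)$. As $M$ is a brick, the assembling is trivial. Both $M_j$ are irreducible by Proposition 2.4, so one is $B_0$. Now apply Lemma 2.3(2). ∎

**Lemma 3.2.**

1. *The three $\tau$-edges of a triangle are distinct. No edge of $P$ has both ends at the same vertex.*
2. *The graph $L$ has no loops or multiple edges.*
3. *Every 3-cycle of $L$ surrounds a corner of a tetrahedron.*

*Proof.* Consider a cycle of length $l$ in $L$ that involves $l$ distinct triangles and $l$ distinct $\tau$-edges. It bounds a disc $D$ in the ball, and $Q\cup D$ is a tight foam with two regions and $l$ new vertices.

Let $f$ be a face crossed by $\partial D$, which cuts it into two halves. These face different regions on the side of $D$ and the same region on the other side. So one half $f_0$ separates the two regions. It meets $\min(l,2)$ new vertices and at least one old vertex. By Lemma 2.1(2) it meets at most $l$ vertices in all. Hence $l\ge3$, and if $l=3$ then $f_0$ meets exactly one old vertex. In particular $L$ has no loops.

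Suppose two $\tau$-edges of a triangle coincide. As $L$ has no loops, the corner between them joins the two opposite ends of this $\tau$-edge. So $P$ contains a loop whose neighbourhood in $P$ is a Möbius strip with one tongue, and whose neighbourhood in $M$ is $B_2$. By Lemma 3.1 the rest of $M$ is $B_0$, so $c(M)=0$, which is excluded.

Suppose next that the triangles $012$ and $013$ of a tetrahedron are glued together. By what we have just proved, the gluing preserves the $\tau$-edge $01$, and it cannot reverse it. Then $02=03$ in the triangle $023$, a contradiction. This proves (1).

By (1), two corners of one triangle never share a vertex of $L$. So any cycle of length 2 or 3 involves distinct triangles and distinct $\tau$-edges, and the first part of the proof applies. This gives (2).

For a 3-cycle, $\partial f_0$ passes through a single old vertex $\Delta$, and by (1) it does so only once. So two edges of the cycle belong to one corner of $\Delta$. The third edge of that corner is the third edge of the cycle, by (2). ∎

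### 3.2 Traces with 4 vertices

Call a trace with four vertices *proper* if its four triangles are distinct and no tetrahedron contains three of them. By Lemma 3.2:

$(**)$ *No closed path in $L$ of length at most 3 consists of distinct corners of the triangles of a proper trace.*

Let $Y$ be a proper trace of a separating torus $F$. Then $F\setminus Y$ consists of two discs, which cut the ball into three. One part $N$ of $M$ contains the two outer balls $a$ and $b$, and the other part $N'$ contains the middle one. Put $W=P\cap N$ and $W'=P\cap N'$.

Call a face of $W$ *mixed* if it separates $a$ from $b$, and an edge of $Y$ *mixed* if it separates the two discs. Mixed faces do not meet $\partial M$. We label the corners of the triangles and tetrahedra in $N$ by $a$ or $b$, according to the ball they point into.

If $s$ is a mixed edge, then $\theta=Y\setminus s$ is a triod and $s$ is a chord of the hexagon $F\setminus\theta$. Let $\kappa(s)\le3$ be the smaller of the numbers of corners of the hexagon on the two sides of $s$. If $\kappa(s)\le2$, the disc cut off by $s$ has $\kappa(s)+2$ corners. So $(**)$ leaves two cases.

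**Type A:** $\kappa(s)=2$. The graph $Y$ is $K_4$. One disc is a quadrilateral through all four vertices, and its sides are mixed, with $\kappa=2$.

**Type B:** $\kappa(s)=3$. The graph $Y$ has a double edge $s,s'$ joining vertices $x,x'$, a double edge $r,r'$ joining vertices $y,y'$, and two further edges $t=xy$ and $x'y'$. The mixed edges are $s,s',r,r'$, all with $\kappa=3$. The triangles $x,y$ are labelled $aab$, and $x',y'$ are labelled $abb$. The boundary of the disc facing $a$ reads $s,s',t,r,r',t$.

Write $(N,\theta)$ and $(N',\theta)$ for the two pairs obtained by marking $F$ with $\theta=Y\setminus s$.

**Lemma 3.3.** *Suppose the face of $W$ along a mixed edge $s$ meets $k$ vertices of $P$. Then $k\le\kappa(s)$. If equality holds, then $v(W)=\kappa(s)$, the pair $(N',\theta)$ has positive complexity, and the assembling $M=(N,\theta)\oplus(N',\theta)$ is trivial.*

*Proof.* Deleting this face from $W\cup\partial N$ joins $a$ to $b$ and leaves a foam of $(N,\theta)$. So
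$$c(N,\theta)\le v(W)-k .$$

Now attach a collar $F\times I$ to $N'$, and extend $W'$ through it by the polyhedron that $Y$ sweeps out during the following motion. Keeping $\theta$ fixed, slide one end of $s$ around the hexagon, past $\kappa=\kappa(s)$ corners, to the side containing the other end. Then shrink $s$ to a point. If $\kappa=3$, the two ends start on the same edge of $\theta$, and we slide in the direction leading away from the fixed end.

The two ends never cross, so exactly $\kappa$ vertices are created, one at each corner. The complement in the collar consists of two balls, each attached along a disc to the ball in $N'$. So
$$c(N',\theta)\le v(W')+\kappa .$$

By subadditivity $c(M)\le c(M)-k+\kappa$, so $k\le\kappa$. If $k=\kappa$, all these inequalities are equalities. In particular $c(N',\theta)>0$, and the assembling is trivial because $M$ is a brick. In a trivial assembling on which $c$ is additive, one of the two pairs has complexity zero, by Theorem 1.1(2). It must be $(N,\theta)$, so $v(W)=\kappa$. ∎

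The edge of $W$ starting at a vertex of $Y$ lies on a mixed face, so it does not reach $\partial M$. It does not return to $Y$, since the four triangles are distinct. So it ends at a tetrahedron, which we say is *behind* that vertex of $Y$.

**Lemma 3.4.**

1. *In type A we have $v(W)=2$.*
2. *In type B, either the same tetrahedron is behind $x$ and $x'$, or one of the faces of $W$ along $s,s'$ meets at least three vertices. The same holds for $y,y'$ and $r,r'$.*

*Proof.* (1) Otherwise, by Lemma 3.3, the face along each side of the quadrilateral meets only one vertex. Then one tetrahedron is behind all four vertices of $Y$, and $Y$ is not proper.

(2) Suppose that distinct tetrahedra $\Delta,\Delta'$ are behind $x,x'$, and that the faces along $s,s'$ meet no other vertex. These two faces are distinct by Lemma 3.2(1).

Neither face contains a second edge of $Y$. Such an edge would be $r$ or $r'$. The closed path $s,s',t,r,r',t$ in $L$ would then visit some vertex twice, and so split into two closed paths. One of them would have length at most 3, against $(**)$.

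Let $z,z'$ be the triangles of $\Delta$ that meet $x$ along $s,s'$ respectively. As edges of $W$ they lie on our two faces, so they can only end at $\Delta'$. Similarly, the two corresponding triangles of $\Delta'$ lead to $\Delta$.

If $\Delta$ is labelled $aaab$, then $z$ is labelled $aab$, so $\Delta'$ is labelled $aabb$. Up to symmetry we may therefore write
$$\Delta=a_1a_2b_1b_2,\quad x=a_1a_2b_1,\quad z=a_1b_1b_2,\quad z'=a_2b_1b_2 .$$
Then $\Delta'$ has three triangles $x',z,z'$ labelled $abb$, so it is labelled $abbb$. Its mixed $\tau$-edges are $s$, $s'$ and a third one $u$, which belongs to both $z$ and $z'$. Since $u\ne s,s'$, we get $a_1b_2=u=a_2b_2$. The triangle $a_1a_2b_2$ contradicts Lemma 3.2(1). ∎

### 3.3 Conclusion of the proof of Theorem 1.2

**The boundary triangles.** Let $x,x'$ be the two edges of $P$ that end on $\theta_i$. They are distinct, since $\Gamma$ is not a circle. As triangles they have the same three $\tau$-edges. Their corners form a hexagon in $L$ and belong alternately to $x$ and $x'$. Opposite vertices of this hexagon are the two ends of one $\tau$-edge, so the corners of $x$ determine those of $x'$.

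If a tetrahedron contains both $x$ and $x'$, their common $\tau$-edge in it is dual to a triangular face with one side on $\theta_i$. Pushing $\theta_i$ across this face gives the trace of a torus that cuts off $B_3$. Then $M=B_3$ by Lemma 3.1. So for points 1 and 2 we may assume that no tetrahedron contains both triangles of a boundary torus.

*Proof of point 1.* Suppose a face meets $\partial M$ along two edges $e,e'$. By Lemma 3.2(1) they lie in different triods, say $\theta_1$ and $\theta_2$. Join them by an arc $\alpha$ in the face.

The two sides of $\alpha$, together with an arc in each disc $T_i\setminus\theta_i$ for $i=1,2$, form a circle on the boundary of the ball. A disc spanning it gives an annulus $A$ from $T_1$ to $T_2$, with $A\cap P=\alpha$. A regular neighbourhood $N'$ of $T_1\cup A\cup T_2$ is the product of a pair of pants and $S^1$. Its frontier $F$ is a separating torus, whose trace $Y$ has as vertices the triangles $x,x'$ of $T_1$ and $y,y'$ of $T_2$.

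These triangles are distinct. If for instance $x=y$, then $x'$ and $y'$ have the same corners, so $x'=y'$ by Lemma 3.2(2), and $\Gamma$ is a circle. Hence $Y$ is proper. It has double edges, so it is of type B. Every face of $P\cap N'$ meets $\partial M$, so none is mixed, and $N'$ is indeed the part with one ball.

By Lemma 3.4(2) we may assume that the face of $W$ along $s$ meets at least three vertices. By Lemma 3.3 the assembling $M=(N,\theta)\oplus(N',\theta)$ is trivial. As $N'$ is irreducible, is not a solid torus and is not $T\times I$, this forces $M=(N',\theta)$.

It remains to recognize this pair. Write $\theta_1=e\cup s\cup s'$ and $\theta_2=e'\cup r\cup r'$, using the names of the parallel edges of $Y$. The cycles $s\cup s'$ and $r\cup r'$ are fibres, so all three triods contain the fibre. Thickening $(e\cup s')\cup\alpha\cup(e'\cup r)$ inside $P\cap N'$ gives a pair of pants that meets $A$ in $\alpha$. It is a section, and it has one boundary curve in each triod. Finally $\theta$ is a parallel copy of $\theta_2$ outside a fibred annulus, and $F$ and $T_2$ have opposite boundary orientations there. So their signs are opposite, and $M=B_4$. ∎

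*Proof of point 2.* Filling $\theta_i$ merges two of its three faces, say $p$ and $q$. By point 1 the faces of the filling are discs, and no other faces are merged. A loop of length one crosses an edge between two sheets of the same face, and these sheets determine it up to isotopy. By Lemma 3.2(1), it suffices to show that a triangle $z$ containing $p$ and $q$ is one of the two triangles $x,x'$ of $T_i$.

The corner of $z$ between $p$ and $q$ joins two vertices at distance 1 or 2 in the hexagon of $T_i$. At distance 2 we get a 3-cycle, and Lemma 3.2(3) gives a tetrahedron containing $x$ and $x'$, which is excluded. At distance 1, Lemma 3.2(2) gives $z=x$ or $z=x'$. ∎

**From cuts to traces.** Divide the vertices of $\Gamma$ into two non-empty sets, the *shores* of a cut. Mark a point of $P\setminus X$ on each edge of $\Gamma$ that joins the shores. The number of these edges is even, since $\Gamma$ is 4-valent.

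In each face, the marked points divide the boundary into arcs that belong alternately to the two shores. Cut off the arcs of the first shore by disjoint chords. The chords form a trivalent graph $Y$, which lifts to disjoint circles on the boundary of the ball. Disjoint discs spanning these circles complete $Y$ to a closed surface $F$ that separates the shores. So $F$ is orientable and $Y$ is its trace. The triangles of $Y$ are distinct.

A component of $Y$ with two vertices has six corners. It bounds an odd number of discs, because $\chi$ is even, and each has at least three corners by Lemma 3.2(2). So it bounds one disc, and it is a triod in a torus. If this torus separated $M$, Lemma 3.1 would place both vertices on one edge of $\Gamma$. So *the torus is non-separating*.

*Proof of point 3.* The graph $\Gamma$ is connected because $Q$ is standard. A cut with two edges would give a torus that is both separating and non-separating. ∎

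*Proof of point 4.* By point 3, the four edges form a cut, and neither shore contains a loop or a triple edge. So a shore with at most three vertices is a chain or a triangle with one doubled edge. We may therefore assume that both shores have at least four vertices.

The trace of any four-edge cut whose shores have at least two vertices is proper. Otherwise, moving one vertex to the other shore would contradict point 3.

*Suppose $F$ is connected.* By $(**)$ it has at most three discs, so it has two and is a torus. By Lemma 3.4(1), $Y$ is of type B.

If the same tetrahedron is behind $x$ and $x'$, push $F$ across it. This flips $s$ or $s'$ and gives a trace of type B, with one vertex fewer in $W$. Repeat this at either double edge, as long as it is possible and $W$ has at least two vertices. Each tetrahedron removed is joined by a double edge to the next one at the same end. So if we finish with a single vertex, the original shore was a chain.

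Otherwise Lemma 3.4(2) gives, at each of the two double edges, a face that meets at least three vertices. By Lemma 3.3, exactly three vertices remain, so at least one push was made. Just before the last push there were four vertices, and a face at the other double edge already met three of them. This contradicts Lemma 3.3.

*Suppose $F$ is disconnected.* It then consists of two non-separating tori, so $c(M)\le9$ and each shore has at most five vertices. The two discs of $F$ again cut the ball into three, and we define $a$, $b$, $W$ and mixed faces as before.

The mixed faces avoid $F$ and $\partial M$, so they form a closed orientable surface. Together with one torus of $F$ and some tori of $\partial M$, this surface bounds $a$ modulo 2. Hence it has a non-separating component $\Sigma$.

Let $Y_a$ be the union of the edges of $P$ in $\Sigma$ whose third sheet lies on the side of $a$, and define $Y_b$ similarly. These are trivalent graphs, possibly with circle components. Their vertices and their crossings are distinct vertices of $W$.

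The surface $\Sigma\setminus Y_a$ lies on the sphere $\partial a$. So it is planar, and the boundary curves of a neighbourhood of $Y_a$ in $\Sigma$ bound disjoint discs in $a$. If this neighbourhood were planar too, compressing along those discs would turn $\Sigma$ into spheres. One of them would be non-separating, which is impossible. So $Y_a$ has a non-planar neighbourhood, and hence at least two vertices. The same holds for $Y_b$.

Since $v(W)\le5$, each graph has exactly two vertices, and there is at most one crossing. The union $Y_a\cup Y_b$ is connected, because the faces are discs. So there is exactly one crossing, and each graph is connected. Each is therefore a triod whose neighbourhood is a once-punctured torus.

The planar surface $\Sigma\setminus Y_b$ is then a disc. It contains the cycle of $Y_a$ that avoids the crossing, and this cycle is non-separating in $\Sigma$. This contradiction completes the proof. ∎
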